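\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\LL}{\mathscr L}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathsf M}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf Non-perturbative Heat Kernel Asymptotics\\ Uniform in the Field Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Laplace type operator coupled to a $U(1)$ field $F$ on a compact Riemannian manifold. Avramidi and Fucci found a short time expansion of its heat kernel for parallel $F$ of order $t^{-1}$. We remove both restrictions. The expansion holds with a remainder that is small relative to the diagonal Schwinger kernel, with constants that depend on the derivatives of $F$ but not on $F$ itself. No assumption is made on the size, rank or eigenvalues of $F$. In particular, a single estimate covers all parallel fields. For the $p$-th power of an arbitrary line bundle the expansion holds for $t\ll p^{-2/3}$, which is optimal. For non-degenerate curvature we also sum up the gradient of the field and obtain the asymptotics for $pt^2=O(\log p)$. We show that this range is optimal for smooth data.
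\end{abstract}

\section{Introduction}

Much of what is known about one-loop effective actions, and about spectral invariants in geometry, comes from the short time expansion of the heat kernel \cite{BGV}. Its coefficients are polynomials in the curvatures, so it stops being useful when the electromagnetic field $F$ reaches the size $t^{-1}$. For parallel $F$, Avramidi and Fucci \cite{AF} summed up all powers of $tF$. They obtained a formal expansion around the Schwinger kernel, as $t\to0$ with $tF$ fixed, and computed its first coefficients. Formal resummations for inhomogeneous fields can be found in \cite{FV}.

The same regime has been studied rigorously for powers $L^p$ of a line bundle, where $F$ is proportional to $p$ and need not be parallel. The leading term is due to Bismut \cite{Bi}, and was recently extended to general sequences of bundles \cite{LMMW}. Ma, Marinescu and Zelditch \cite{MMZ} proved a complete expansion, without positivity assumptions, uniformly for bounded $pt$. They asked whether $pt$ may tend to infinity together with $p$. Kordyukov \cite{Ko} obtained off-diagonal expansions for all Schwartz functions of the operator divided by $p$.

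Less is known when $tF$ is unbounded. For the Kodaira Laplacian, Bouche \cite{Bo} obtained the leading term with $pt$ growing slowly. For the Dirac operator on powers of a positive bundle, Dai, Liu and Ma \cite{DLM} used the spectral gap to prove estimates uniform for large $pt$. Marinescu and Savale \cite{MS} treated points where the field vanishes, on the time scale natural to each such point. For the covariant Laplacian in a strong field the kernel is exponentially small, at a rate that varies from point to point. Upper bounds are known \cite{Er}, but an expansion is informative only if its remainder is small relative to this exponential.

In this paper we prove such an expansion for fields of arbitrary strength. The eigenvalues of $F$ may vanish, cross, or have unrelated orders of magnitude, so no spectral gap is available. The main observation is that, when $\nabla F$ is bounded, the Levi-Civita connection form commutes with $F$ up to a bounded error. As a result, the large quantity $F$ enters the perturbation only through one creation operator on the left or one annihilation operator on the right, and the time integration absorbs both. The other tools are standard: the Volterra series as in \cite{AF}, a lower bound of Guillemin--Uribe type \cite{GU}, exponential weights \cite{Da}, and Levi's iteration.

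For non-degenerate fields we then go to times at which the Schwinger kernel is no longer the leading term. The Gaussian factor that appears is a counterpart of the one found by Zelditch and Zhou \cite{ZZ} for unitary Toeplitz propagators. The logarithmic threshold that we find is analogous to the one found by Christ \cite{Ch} for the off-diagonal decay of Bergman kernels.

\section{Setup of the Problem}

Let $M$ be a compact Riemannian manifold of dimension $n$ without boundary. Let $\mathcal S$ be a Hermitian vector bundle with a unitary connection whose curvature is written as
\[
[\nabla_\mu,\nabla_\nu]=\mathcal R_{\mu\nu}+iF_{\mu\nu},
\]
where $F$ is a real $2$-form. We study the kernel $U(t|x,x')$ of $\exp(-t\LL)$, where
\[
\LL=-g^{\mu\nu}\nabla_\mu\nabla_\nu+Q
\]
and $Q$ is a Hermitian endomorphism. All data are smooth. The case of \cite{AF} is $Q=0$, $\nabla F=0$.

Let $\pm B_j$, with $B_j\ge0$ and $1\le j\le m=[n/2]$, be the eigenvalues of $iF$; for odd $n$ there is one more zero eigenvalue. Let $q$ be the least eigenvalue of $Q$, and set
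\[
\beta=\sum_jB_j,\qquad J(t)=\prod_j\frac{tB_j}{\sinh(tB_j)},\qquad
\MM(t)=iF\coth(tiF),\qquad |F|=(-F^2)^{1/2}.
\]
Unless indicated otherwise these are evaluated at $x'$. We write $x=\exp_{x'}u$, and denote by $\mathcal P$ the parallel transport along the geodesic from $x'$ to $x$. The Schwinger kernel is
\[
U_0(t|x,x')=(4\pi t)^{-n/2}J(t)\exp\left(-\tfrac14\,u\cdot\MM(t)u\right).
\]

Let $\ell>0$ be such that the injectivity radius is at least $4\ell$ and the sectional curvatures are at most $(4\ell)^{-2}$ in absolute value. Let $c_k$ be numbers such that
\be\label{H}
\begin{aligned}
\|\nabla^kR\|_\infty+\|\nabla^k\mathcal R\|_\infty&\le c_k\ell^{-k-2}\qquad(k\ge0),\\
\|\nabla^kF\|_\infty+\|\nabla^kQ\|_\infty&\le c_k\ell^{-k-2}\qquad(k\ge1),
\end{aligned}
\ee
where $R$ is the Riemann tensor. A constant is called \emph{uniform} if it depends only on $n$, the rank of $\mathcal S$, the $c_k$, and the order of the expansion. Note that (\ref{H}) puts \emph{no bound on $F$ or $Q$}.

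The coefficients $b_k(t|x,x')$ below are those of the Volterra series; they are defined in (\ref{psi}). They are polynomials in $u$ of parity $(-1)^k$, with $b_0=e^{-tQ(x')}$ and $b_1=0$. For $Q=0$ and $\nabla F=0$ this is the series of \cite{AF}, except that we expand the Van Vleck factor as well, which does not affect the diagonal values.

\begin{theorem}\label{T1}
For every $N$ there are uniform constants $C,c>0$ such that, for $0<t\le\ell^2$ and $|u|\le\ell$,
\be\label{main}
\Big|\mathcal P^{-1}U-U_0\sum_{k<N}t^{k/2}b_k\Big|
\le C\Big(\frac t{\ell^2}\Big)^{N/2}(4\pi t)^{-n/2}J(t)\,e^{-tq}\,e^{-c|u|^2/t},
\ee
and $|b_k|\le C\ell^{-k}e^{-tq}\,(1+u\cdot\MM(t)u)^C$ for $k<N$.
\end{theorem}

In the remaining statements $M$ and a Hermitian bundle $\mathcal S_0$ with curvature $\mathcal R$ are fixed, and $L$ is a Hermitian line bundle with a unitary connection.

\begin{corollary}\label{C1}
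{\rm(a)} Let $\mathcal S=\mathcal S_0\otimes L$ and $Q=0$, where $L$ has parallel curvature $iF$. Then, as $t\to0$,
\[
U^{\rm diag}(t)=(4\pi t)^{-n/2}J(t)\Big[\sum_{k<N}t^kb_{2k}^{\rm diag}(t)+O(t^N)\Big],
\qquad b_{2k}^{\rm diag}(t)=O(1),
\]
uniformly on $M$ and over all such $L$.

{\rm(b)} Let $\mathcal S=\mathcal S_0\otimes L^p$, where $L$ is fixed and has arbitrary curvature $iF_1$. Let $F=pF_1$, and let $Q$ be an affine function of $p$. Then the expansion in {\rm(a)} holds for $t\le cp^{-2/3}$, with $O(t^N)$ replaced by $O\big(e^{-tq}(tp^{2/3})^N\big)$. In general the leading term is not asymptotic to $U^{\rm diag}$ when $tp^{2/3}$ is a positive constant.
\end{corollary}

Part (b) includes the squares of Dirac operators. For non-degenerate fields one can go further, but the leading term changes. Set
\be\label{Ustar}
U_*(t)=(4\pi t)^{-n/2}J(t)\exp\left(\tfrac14\,t^2\,\nabla\beta\cdot|F|^{-1}\nabla\beta\right).
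\ee
For $F=pF_1$ the exponent is $pt^2$ times a fixed function on $M$.

\begin{theorem}\label{T2}
Let $\mathcal S=\mathcal S_0\otimes L^p$, let $F_1$ be non-degenerate everywhere, and let $Q$ be independent of $p$. For every $\tau>0$ there is $C$ such that, as $p\to\infty$,
\[
U^{\rm diag}(t)=U_*(t)\Big[1+O\big(p^{-1/2}(\log p)^C\big)\Big]
\]
uniformly on $M$ and for $0<pt^2\le\tau\log p$.
\end{theorem}

The proof also gives all higher corrections; see (\ref{levi}).

\begin{theorem}\label{T3}
Let $\mathcal S=L^p$ with $F_1$ non-degenerate, let $\nabla\beta(x')\ne0$, and let $h(p)\to\infty$ arbitrarily slowly. For a residual set of potentials $Q\in C^\infty(M,\mathbb R)$ there are $p_j\to\infty$ and $t_j>0$ such that, for $p=p_j$,
\[
p_jt_j^2\le h(p_j)\log p_j,\qquad U(t_j|x',x')>p_j^{\,j}\,U_*(t_j).
\]
\end{theorem}

By rescaling the metric we assume from now on that $\ell=1$ and $t\le1$. We also assume that $n=2m$. For odd $n$, Theorem \ref{T1} follows by applying it to $M\times S^1$ and letting the length of the circle tend to infinity, since both the heat kernel and the Volterra series factorize.

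\section{Geometric Framework}

Fix $x'$ and work in the ball $|u|\le3$. We trivialize $TM$ and $\mathcal S$ by radial parallel transport. Let $e_a=e_a^\mu\partial_\mu$ be the resulting orthonormal frame, $\theta^a$ its dual, and $\omega$ the matrix of Levi-Civita connection forms. Let $F^0$ and $Q^0$ be the constant matrices $(F_{ab}(x'))$ and $Q(x')$. We choose the frame so that $F^0$ is block diagonal with $F^0_{2j-1,2j}=B_j$.

A function of $u$ is called \emph{regular} if it and all its derivatives are bounded by uniform constants. It is standard \cite{Ei} that, in normal coordinates and radial frames, bounds on the curvature and all its covariant derivatives give bounds on all derivatives of the metric and of the connection forms. The curvature of $\operatorname{End}\mathcal S$ does not involve $F$. Hence $e_a^\mu$, $\theta$, $\omega$ and the components of $\mathcal R$, $\nabla F$ and $\nabla Q$ are regular. By radial integration, so are $F_{ab}-F^0_{ab}$ and $Q-Q^0$.

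A complex $n\times n$ matrix function $X(u)$ is called \emph{admissible} if $X$ and $[F^0,X]$ are both regular. This property is preserved by differentiation, by multiplication by regular scalar functions, and by the averages $\int_0^1s^kX(su)\,ds$. Since $\nabla F=dF+[\omega,F]$ for the matrix $F=(F_{ab})$, we have
\be\label{key}
[\omega,F^0]=\nabla F-d(F-F^0)-[\omega,F-F^0].
\ee
Thus \emph{the matrices $\omega_\mu$ are admissible}.

The radial field $u\cdot\partial$ satisfies $\theta(u\cdot\partial)=u$ and $\omega(u\cdot\partial)=0$. By the structure equation $d\theta=-\omega\wedge\theta$, the Lie derivative of $\theta$ along this field is $du+\omega u$. Integrating, we get
\be\label{frame}
\theta^a_\mu=\delta^a_\mu+(\Gamma_\mu u)^a,\qquad
e_a^\mu=\delta_a^\mu-(e_a^\nu\Gamma_\nu u)^\mu,\qquad
\Gamma_\mu=\int_0^1s\,\omega_\mu(su)\,ds .
\ee
Let $\mathsf H$ be the radial homotopy operator of the Poincar\'e lemma, and let $\Phi=\frac12F^0_{ab}\theta^a\wedge\theta^b$. The connection form of $\mathcal S$ is $\mathsf H(\mathcal R+iF)=i\alpha+\mathcal A$, where $\mathcal A=\mathsf H(\mathcal R+i(F-\Phi))$ is regular and $\alpha=\mathsf H\Phi$. Explicitly,
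\be\label{alpha}
\alpha_\mu=-\tfrac12F^0_{\mu a}u^a+u\cdot F^0\Gamma'_\mu u,\qquad
\Gamma'_\mu=\int_0^1s^2\,\Gamma_\mu(su)\,ds .
\ee
The matrices $\Gamma_\mu$ and $\Gamma'_\mu$ are admissible. They vanish at $u=0$, and so does $\mathcal A$. Finally,
\be\label{L}
\LL=-\sum_a\big(\nabla_a\nabla_a+(\operatorname{div}e_a)\nabla_a\big)+Q^0+(Q-Q^0),\qquad
\nabla_a=e_a^\mu(\partial_\mu+i\alpha_\mu+\mathcal A_\mu).
\ee

\section{Perturbation Theory}

\subsection{Expansion of the Operator}

Expand $e_a^\mu$, $\operatorname{div}e_a$, $\Gamma'$, $\mathcal A$ and $Q-Q^0$ in Taylor series. Following \cite{AF}, give weight $1$ to $u$, weight $-1$ to $\partial$, and weight $-2$ to the factors $F^0$ and $Q^0$ that remain in (\ref{alpha}) and (\ref{L}). Let $\LL_k$ be the sum of the terms of weight $k-2$. Then $\LL_1=0$ and
\[
\LL_0=-\DD^2+Q^0,\qquad \DD_\mu=\partial_\mu-\tfrac i2F^0_{\mu a}u^a .
\]
With $z_j=u^{2j-1}-iu^{2j}$, put
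\[
a_j=\DD_{2j-1}-i\DD_{2j}=2\partial_{\bar z_j}+\tfrac12B_jz_j,\qquad
a_j^*=-2\partial_{z_j}+\tfrac12B_j\bar z_j .
\]
Then $[a_j,a_l^*]=2B_j\delta_{jl}$, and
\[
\LL_0=K+E(x'),\qquad K=\sum_ja_j^*a_j+(Q^0-q),\qquad E=\beta+q .
\]
The curved analogues of $a_j$ and $a_j^*$ are $A_j=\nabla_{2j-1}-i\nabla_{2j}$ and $\bar A_j=-\nabla_{2j-1}-i\nabla_{2j}$. The adjoint $A_j^\dagger$ in $L^2(M)$ differs from $\bar A_j$ by a regular function.

We call \emph{elementary} the operators
\be\label{elem}
f,\qquad (Xu)\cdot\partial,\qquad u\cdot F^0Xu,\qquad u^\mu u^\nu[F^0,X]_{ab},
\ee
where $f$ is a regular endomorphism and $X$ is admissible. For constant $f$ and $X$ they have weight zero. An operator has \emph{level} $l$ if it is a sum of products of elementary operators and coordinates $u^\mu$, with at least $l$ coordinate factors in each product. The number of terms and factors is required to be uniformly bounded. An operator has \emph{type} $l$ if it equals
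\be\label{type}
\sum_j\big(a_j^*S_j+S_j'a_j\big)+S_0,
\ee
where $S_j,S_j'$ have level $l-1$ and $S_0$ has level $l-2$.

\begin{lemma}\label{L1}
The operators $\nabla_a-\DD_a$ have level $1$, and
\be\label{weitz}
\LL=\sum_j\bar A_jA_j+\beta(x')+Q^0+c^a\nabla_a+f
\ee
with regular $c^a$ and $f$. For $k\ge2$, the operator $\LL_k$ has type $k$ with constant coefficients in {\rm(\ref{elem})}, and $\LL-\sum_{l<k}\LL_l$ has type $k$.
\end{lemma}

\begin{proof}
The first claim follows by substituting (\ref{frame}) and (\ref{alpha}) in (\ref{L}). Next,
\[
[\nabla_a,\nabla_b]=\nabla_{[e_a,e_b]}+(i\,d\alpha+d\mathcal A+\mathcal A\wedge\mathcal A)(e_a,e_b),
\]
where
\[
d\alpha=\Phi-\mathsf H\,d\Phi,\qquad d\Phi=\tfrac12[\omega,F^0]_{ab}\wedge\theta^a\wedge\theta^b .
\]
As $\omega(0)=0$, the components of $\mathsf H\,d\Phi$ are sums of elementary operators of the last kind in (\ref{elem}). In particular they are regular. Now
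\be\label{comm}
-\nabla_{2j-1}^2-\nabla_{2j}^2=\bar A_jA_j-i[\nabla_{2j-1},\nabla_{2j}]
\ee
gives (\ref{weitz}). Here $c^a(0)=0$, because $[e_a,e_b]$ and $\operatorname{div}e_a$ vanish at $u=0$.

In (\ref{weitz}) write $A_j$, $\bar A_j$, $\nabla_a$ as $a_j$, $a_j^*$, $\DD_a$ plus operators of level $1$. Each $\DD_a$ is a constant linear combination of $a_j$ and $a_j^*$, and $[c^a,a_j^*]$ is regular. Hence $\LL-\LL_0$ has type $2$.

This computation remains valid if the displayed factors $F^0$ are multiplied by a parameter while all coefficient functions are kept fixed. So it respects the weights. It remains to apply Taylor's formula with integral remainder to the coefficients $f$ and $X$. This preserves regularity and admissibility, and each power of $u$ raises both the weight and the level by one.
\end{proof}

\subsection{Algebraic Framework}

Define
\[
\lambda_j(t)=\frac{B_j}{1-e^{-2tB_j}},\qquad y_j=\lambda_j(t)^{1/2}z_j,\qquad
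\rho(t)=\prod_j\frac{\lambda_j(t)}{2\pi},
\]
with $\lambda_j=1/(2t)$ if $B_j=0$. The function $\lambda_j$ decreases in $t$ and increases in $B_j$, while $t\lambda_j$ increases in $t$. Moreover,
\be\label{lam}
\max\Big(B_j,\frac1{2t}\Big)\le\lambda_j(t)\le B_j+\frac1{2t},\qquad
\int_0^te^{-2sB_j}\lambda_j(s)^{1/2}ds=\lambda_j(t)^{-1/2}.
\ee
The normalized Schwinger kernel is
\[
G_t=e^{t\beta}U_0=\rho(t)\exp\Big(-\tfrac14\sum_j(1+e^{-2tB_j})|y_j|^2\Big).
\]
We work with functions $PG_t$, where $P$ is a matrix polynomial of uniformly bounded degree. Let $\|PG_t\|_t$ be the sum of the norms of the coefficients of $P$ in the variables $y,\bar y$. Put $\mathcal G_t=\rho(t)e^{-|y|^2/8}$.

\begin{lemma}\label{L2}
If $S$ has level $l$ and $\psi=PG_t$, then $|S\psi|\le Ct^{l/2}\|\psi\|_t\,\mathcal G_t$. If the coefficients in {\rm(\ref{elem})} are constant, then also $\|S\psi\|_t\le Ct^{l/2}\|\psi\|_t$.
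\end{lemma}

\begin{proof}
Let $\Lambda$ be the matrix equal to $\lambda_j(t)$ on the $j$-th plane, so that $y=\Lambda^{1/2}u$ in real notation. Let $X$ be admissible. Its matrix element between eigenvectors of $iF^0$ with eigenvalues $\pm B_j$ and $\pm B_k$ is at most $C/(1+|B_j-B_k|)$, and the same holds for its derivatives. By (\ref{lam}), $\lambda_j/\lambda_k\le2+2|B_j-B_k|$. So $\tilde X=\Lambda^{1/2}X\Lambda^{-1/2}$ is regular. We have
\[
(Xu)\cdot\partial=(\tilde Xy)\cdot\partial_y,\qquad
u\cdot F^0Xu=y\cdot F^0\Lambda^{-1}\tilde Xy,
\]
with $\|F^0\Lambda^{-1}\|\le1$ and $\|\Lambda^{-1/2}\|\le\sqrt{2t}$. Therefore $t^{-l/2}S$ is a differential operator in $y$ whose coefficients, and all their $y$-derivatives, have uniform polynomial bounds. If the coefficients in (\ref{elem}) are constant, they are polynomials in $y$ with uniformly bounded coefficients.
\end{proof}

For a continuous family $\psi(s)=P_sG_s$ define
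\[
(I\psi)(t)=\int_0^te^{-(t-s)K}\psi(s)\,ds .
\]

\begin{lemma}\label{L3}
We have $\|e^{-(t-s)K}\psi(s)\|_t\le C\|\psi(s)\|_s$. If $\|\psi(s)\|_s\le1$ for $0<s\le t$, then
\[
\|I\psi\|_t\le Ct,\qquad
\|a_jI\psi\|_t+\|Ia_j^*\psi\|_t\le C\lambda_j(t)^{-1/2},\qquad
\|a_jIa_l^*\psi\|_t\le C .
\]
\end{lemma}

\begin{proof}
Put $r=t-s$. The matrix $e^{-r(Q^0-q)}$ is a contraction, so for the first claim it suffices to treat one plane. There Mehler's kernel of $e^{-ra^*a}$ is $G_r(z-z')\exp\big(\frac B4(z\bar z'-\bar zz')\big)$. Using
\be\label{add}
B\coth(rB)+B\coth(sB)=2\lambda(r)\lambda(s)/\lambda(t)
\ee
and completing the square, we obtain
\[
e^{-ra^*a}(PG_s)=G_t\cdot\Big(e^{\frac{2\varkappa}{\lambda(r)}\partial_z\partial_{\bar z}}P\Big)\big(\varkappa z,\,e^{-2rB}\varkappa\bar z\big),\qquad
\varkappa=\frac{\lambda(t)}{\lambda(s)} .
\]
Use the variables $y$ at time $s$ for $P$, and those at time $t$ for the result. Then the coefficient of $\partial\bar\partial$ becomes $2\lambda(t)/\lambda(r)\le2$, and the dilation factors are at most $\varkappa^{1/2}\le1$. This proves the first claim.

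Next,
\be\label{aG}
a_j(PG_t)=\big(2\partial_{\bar z_j}P-e^{-2tB_j}\lambda_jz_jP\big)G_t,\qquad
a_j^*(PG_t)=\big(\lambda_j\bar z_jP-2\partial_{z_j}P\big)G_t,
\ee
so $a_j$ and $a_j^*$ have norm at most $C\lambda_j(t)^{1/2}$ for $\|\cdot\|_t$. Also
\[
a_je^{-rK}=e^{-2rB_j}e^{-rK}a_j,\qquad e^{-rK}a_j^*=e^{-2rB_j}a_j^*e^{-rK}.
\]
As maps from $\|\cdot\|_s$ to $\|\cdot\|_t$, these two operators have norm at most $Ce^{-2rB_j}\lambda_j(s)^{1/2}$. By the rearrangement inequality and (\ref{lam}), the integral of this bound over $0<s<t$ is at most $C\lambda_j(t)^{-1/2}$.

Finally, write $a_je^{-rK}a_l^*$ as $e^{-2rB_l}a_ja_l^*e^{-rK}$ if $B_l\ge B_j$, and as $e^{-2r(B_j+B_l)}a_l^*e^{-rK}a_j$ if $B_l<B_j$. In both cases the norm is at most $Ce^{-2rB_k}\lambda_k(t)^{1/2}\lambda_k(s)^{1/2}$, where $B_k=\max(B_j,B_l)$. The integral of this bound is at most $C$.
\end{proof}

\subsection{Expansion of the Heat Kernel}

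The Volterra series and its coefficients are defined by
\be\label{psi}
\psi_0=G_te^{-t(Q^0-q)},\qquad
\psi_k=-\sum_{l=2}^kI\LL_l\psi_{k-l},\qquad
t^{k/2}U_0b_k=e^{-tE}\psi_k .
\ee
The operator $\LL_l$ has parity $(-1)^l$ under $u\mapsto-u$, so $b_k$ has parity $(-1)^k$. By homogeneity, $b_k$ depends on $t,u,F^0,Q^0$ only through $u/\sqrt t$, $tF^0$ and $tQ^0$. We claim that
\be\label{psibound}
\|\psi_k\|_t\le Ct^{k/2},\qquad \|a_j\psi_k\|_t\le Ct^{(k-1)/2}.
\ee
For $k=0$ this follows from
\be\label{aG0}
\|a_jG_t\|_t=e^{-2tB_j}\lambda_j(t)^{1/2}\le(2t)^{-1/2},
\ee
and $\psi_1=0$. For $k\ge2$, Lemmas \ref{L1} and \ref{L2} and induction give $\LL_l\psi_{k-l}=\sum_ja_j^*f_j+f_0$, with $\|f_j\|_s\le Cs^{(k-1)/2}$ and $\|f_0\|_s\le Cs^{(k-2)/2}$. Since $\lambda_j(t)^{-1}\le2t$, Lemma \ref{L3} gives (\ref{psibound}). As $|y|^2\le u\cdot\MM(t)u$, this proves the bound on $b_k$ in Theorem \ref{T1}.

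\section{Estimate of the Remainder}

By (\ref{psibound}) it suffices to prove (\ref{main}) for $N\ge m+2$. Kernels are regarded as sections by applying them to a unit vector in the fiber over the base point. When needed, the base point is shown as an index.

\subsection{Parametrix}

Let $\chi(u)$ be a fixed radial cutoff, equal to $1$ for $|u|\le1$ and supported in $|u|<2$. Put $\Psi=\chi\sum_{k<N}\psi_k$. By (\ref{psi}),
\[
(\partial_t+\LL-E(x'))\Psi=\sum_{k<N}\Big([K,\chi]+(\LL-\LL_0)\chi-\chi\sum_{2\le l<N-k}\LL_l\Big)\psi_k .
\]
We have $[K,\chi]=\sum_j(a_j^*[a_j,\chi]+[a_j^*,\chi]a_j)$, and $1-\chi$ and the derivatives of $\chi$ have every level. By Lemma \ref{L1}, the operator applied to $\psi_k$ therefore has type $N-k$. Also $a_j^*-A_j^\dagger$ has level $0$. Lemma \ref{L2} and (\ref{psibound}) now give
\be\label{err}
(\partial_t+\LL-E(x'))\Psi=\sum_{j=1}^mA_j^\dagger f_j+f_0,\qquad
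\sum_{j=1}^m|f_j|+t^{1/2}|f_0|\le Ct^{(N-1)/2}\mathcal G_t,
\ee
with $f_0,\dots,f_m$ supported in $|u|<2$. In the same way,
\be\label{Psi}
|\Psi|+t^{1/2}|A_j\Psi|+\lambda_j(t)^{-1/2}|\bar A_j\Psi|\le C\mathcal G_t .
\ee
Since $|u|\le\sqrt{2t}\,|y|$, we have for all $\sigma\ge0$
\be\label{Lp}
\|e^{\sigma|u|}\mathcal G_t\|_{L^\nu}\le C\rho(t)^{1-1/\nu}e^{C\sigma^2t},\qquad\nu=1,2,\infty .
\ee
The quantity to be estimated is
\[
W_{x'}(t)=e^{tE(x')}U(t|\cdot,x')-\Psi_{x'}(t).
\]
As $t\to0$, $\Psi$ tends to the delta function. For fixed $F$ the left side of (\ref{err}) is $O(t^{(N-2-m)/2})$ in $L^2$. By Duhamel's formula, $W_{x'}(t)\to0$ in $L^2$.

\subsection{Energy Estimate}

Let $\varphi$ be supported in the ball of radius $3$ about $x'$. In (\ref{weitz}) express $\bar A_j$ and $\nabla_a$ through $A_j$ and $A_j^\dagger$, and integrate by parts. This gives
\[
\langle\LL\varphi,\varphi\rangle\ge\tfrac12\sum_j\|A_j\varphi\|^2+(E(x')-C)\|\varphi\|^2 .
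\]
By (\ref{H}), the ordered eigenvalues $B_j$ and the function $E$ are Lipschitz on $M$, with a uniform constant $C_1$.

For $z\in M$ let $|\varphi|_z^2=\sum_j\|A_j^z\varphi\|^2$, where the norms are taken over the ball of radius $2$ about $z$. Choose functions $\chi_i$, each supported in a ball of radius $3$, such that $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2\le C$. We may take the first ball centered at $z$, with $\chi_1=1$ within distance $2$ of $z$. The identity
\[
\langle\LL\varphi,\varphi\rangle=\sum_i\big(\langle\LL\chi_i\varphi,\chi_i\varphi\rangle-\|\,|d\chi_i|\varphi\|^2\big)
\]
then yields, in the sense of quadratic forms on $H^1(M)$,
\be\label{lower}
\langle\LL\varphi,\varphi\rangle\ge\tfrac12|\varphi|_z^2+\langle(E-C)\varphi,\varphi\rangle .
\ee

Let $\phi=(\sigma+C_1(1-s))\,d(\cdot,x')$ and $\tilde W(s)=e^\phi W_{x'}(s)$, for $0<s\le t$. Then
\[
\tfrac12\partial_s\|\tilde W\|^2
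=-\langle\LL\tilde W,\tilde W\rangle+\big\langle(E(x')+\partial_s\phi+|d\phi|^2)\tilde W,\tilde W\big\rangle
-\operatorname{Re}\Big\langle\sum_jA_j^\dagger f_j+f_0,\,e^\phi\tilde W\Big\rangle .
\]
The weight was chosen so that $E(x')+\partial_s\phi\le E$ on all of $M$. Use the average of (\ref{lower}) for $z$ and for $x'$. In the last term move $A_j^\dagger$ to the right and absorb $A_j\tilde W$ into $|\tilde W|_{x'}^2$. We obtain
\[
\partial_s\|\tilde W\|^2+\tfrac12|\tilde W|_z^2
\le C(\sigma^2+t^{-1})\|\tilde W\|^2+C\sum_{j\ge1}\|e^\phi f_j\|^2+Ct\|e^\phi f_0\|^2 .
\]
The function $s^m\rho(s)$ is non-decreasing. Gronwall's inequality, (\ref{err}) and (\ref{Lp}) therefore give, for every $z$,
\be\label{energy}
\sup_{s\le t}\|e^{\sigma d(\cdot,x')}W_{x'}(s)\|^2
+\sum_j\int_0^t\|e^{\sigma d(\cdot,x')}A_j^zW_{x'}(s)\|^2ds
\le Ce^{C\sigma^2t}\,t^N\rho(t),
\ee
where the second norm is again taken over the ball of radius $2$ about $z$.

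\subsection{Pointwise Estimate}

Let $d(x,x')\le1$. Then $\delta=E(x')-E(x)$ is uniformly bounded. By (\ref{lam}), the functions $\rho$ at $x$ and $x'$ are uniformly comparable.

We first compare the annihilation operators at the two base points. We have $A_j=\nabla_{\epsilon_j}$ and $\bar A_j=-\nabla_{\bar\epsilon_j}$, where $\epsilon_j=e_{2j-1}-ie_{2j}$. Where both frames are defined,
\[
iF\epsilon_j^{x'}=B_j(x')\epsilon_j^{x'}+O(1),\qquad
iF\bar\epsilon_l^{\,x}=-B_l(x)\bar\epsilon_l^{\,x}+O(1).
\]
Since $iF$ is Hermitian, $|\langle\epsilon_j^{x'},\bar\epsilon_l^{\,x}\rangle|\le C/(1+B_l(x))$. Expanding $\epsilon_j^{x'}$ in the frame $\epsilon_l^x,\bar\epsilon_l^{\,x}$ and using (\ref{Psi}) and (\ref{lam}), we get
\be\label{cross}
|A_j^{x'}\Psi_x(r)|\le Cr^{-1/2}\,\mathcal G^x_r .
\ee

Let $Z(r)=e^{rE(x)}U(r|\cdot,x)=\Psi_x(r)+W_x(r)$. By Duhamel's formula and the symmetry of the heat kernel,
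\begin{align*}
W_{x'}(t)(x)={}&e^{t\delta/2}\langle W_{x'}(t/2),Z(t/2)\rangle\\
&-\int_0^{t/2}e^{r\delta}\Big[\sum_j\langle f_j(t-r),A_j^{x'}Z(r)\rangle+\langle f_0(t-r),Z(r)\rangle\Big]dr .
\end{align*}
Multiply by $e^{\sigma d(x,x')}\le e^{\sigma d(\cdot,x)}e^{\sigma d(\cdot,x')}$. Up to a factor $Ce^{C\sigma^2t}$, the terms are bounded as follows.

The first term is at most $t^{N/2}\rho(t)$, by (\ref{energy}), (\ref{Psi}) and (\ref{Lp}). The part of the integral containing $W_x$ is at most $t^N\rho(t)$. This follows from the Cauchy--Schwarz inequality in space and time, and (\ref{energy}) with base point $x$ and $z=x'$. In the part containing $\Psi_x$ we estimate $f_j,f_0$ in $L^\infty$ and the other factor in $L^1$. By (\ref{cross}) this part is at most
\[
\rho(t)\int_0^{t/2}\big(t^{(N-1)/2}r^{-1/2}+t^{(N-2)/2}\big)dr\le2t^{N/2}\rho(t).
\]
Thus $|W_{x'}(t)(x)|\le Ct^{N/2}\rho(t)e^{C\sigma^2t-\sigma|u|}$. Take $\sigma=|u|/(2Ct)$ and note that $e^{-tE}\rho(t)=(4\pi t)^{-n/2}J(t)e^{-tq}$. This proves Theorem \ref{T1}.\qed

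\section{Diagonal Coefficients}

\begin{proof}[Proof of Corollary \ref{C1}]
The odd coefficients vanish at $u=0$. In (a), condition (\ref{H}) holds with $\ell$ and $c_k$ independent of $L$. In (b) it holds with $c_k$ independent of $p$ and $\ell$ a small multiple of $p^{-1/3}$.

For the last assertion take the flat torus $(\mathbb R/2\pi\mathbb Z)^2$, $Q=0$, and $\nabla=d+ip(1-\cos u^1)\,du^2$. At the origin $F=0$ and $J=1$. Let $t=\tau p^{-2/3}$. By the Feynman--Kac--It\^o formula \cite{Si} and Brownian scaling,
\[
\lim_{p\to\infty}4\pi t\,U(t|0,0)=\mathbb E\exp\Big(\tfrac i2\tau^{3/2}\int_0^1\mathsf b_1^2\,d\mathsf b_2\Big),
\]
where $\mathsf b_1,\mathsf b_2$ are independent Brownian bridges of variance $2s(1-s)$. Given $\mathsf b_1$, the integral is almost surely a non-degenerate centered Gaussian variable. So the limit is less than $1$.
\end{proof}

In \cite{AF} the part of $b_2^{\rm diag}$ containing the Riemann tensor was left as an integral. The integrability condition for $\nabla F=0$ reduces it to an elementary function, whose boundedness is evident.

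\begin{proposition}
If $\nabla F=0$, $\mathcal R=0$ and $Q=0$, then
\[
b_2^{\rm diag}(t)=\kappa(tiF)^{\mu\nu}R_{\mu\nu},\qquad
\kappa(x)=\frac14\Big(\frac{\coth x}x-\frac1{\sinh^2x}\Big),\qquad\kappa(0)=\frac16 .
\]
\end{proposition}

\begin{proof}
The curvature operators commute with $F$. By the Bianchi identity, $R$ is a direct sum of curvature tensors on the eigenspaces of $F^2$, and these are of K\"ahler type for the non-zero eigenvalues. The coefficient is linear in $R$ and invariant under the orthogonal maps commuting with $F$. Averaging over these maps replaces each summand by a tensor of constant holomorphic sectional curvature, or of constant curvature on $\ker F$. So $b_2^{\rm diag}$ is a linear combination of the scalar curvatures of the summands, with coefficients depending only on $tF$.

Each coefficient can be read off from the product of the unit sphere $S^2$ with flat tori, whose areas are adjusted to make the fluxes integral. On the sphere with field $B$ the eigenvalues are $(2l+1)B+l(l+1)$, with multiplicities $2B+2l+1$, for $l\ge0$. Hence, as $t\to0$ with $x=tB$ fixed,
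\[
U^{\rm diag}=\frac1{4\pi}\sum_l(2B+2l+1)e^{-(2l+1)x-tl(l+1)}
=\frac1{4\pi t}\frac x{\sinh x}\big[1+2t\kappa(x)+O(t^2)\big].
\]
The scalar curvature is $2$, so the coefficient is $\kappa(x)$.
\end{proof}

As $tB\to\infty$ we have $t\kappa(tB)\sim1/(4B)$. On a K\"ahler manifold, with $F$ equal to $B$ times the K\"ahler form, the first correction thus passes from the classical $tR/6$ to the first correction $R/(4B)$ of the Bergman kernel \cite{DLM}. Here $R$ is the scalar curvature.

\section{Non-degenerate Fields}

In this section $F=pF_1$ is non-degenerate, $p$ is large, and
\[
0<s,t\le t_p=(\tau\log p/p)^{1/2},\qquad\varepsilon=p^{-1/2}.
\]
All $\lambda_j(s)$ are comparable to $\lambda(s)=p+1/s$. Constants may depend on the fixed data, on $\tau$ and on $N$, but not on $p$, $x'$ or the time. We write $f\lesssim g$ for $f\le C(\log p)^Cg$. The whole potential $Q$ is now treated as a perturbation, so that $K=\sum_ja_j^*a_j$.

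\subsection{Summation of the Gradient}

We now take as elementary the operators $f$, $fu^\mu\partial_\nu$ and $fpu^\mu u^\nu$, with $f$ smooth and independent of $p$, and we give $p$ the weight $-2$. Then $\nabla_a-\DD_a$ has level $0$. By (\ref{comm}),
\[
\LL=\sum_j\bar A_jA_j+\sum_jF_{2j-1,2j}(u)+c^a\nabla_a+f,
\]
with $c^a$ and $f$ independent of $p$. The function $\sum_jF_{2j-1,2j}(u)$ is at most $\beta=\frac12\operatorname{tr}|F|$ at each point, with equality at $u=0$. Since $F$ is non-degenerate, $\beta$ is smooth, and the two functions have the same gradient at $u=0$. Hence
\[
\sum_jF_{2j-1,2j}(u)=\beta(x')+v\cdot u+p\,O(|u|^2),\qquad v=\nabla\beta(x').
\]
Put $w=(F^0)^{-1}v$. Then $|v|\le Cp$, $w$ is independent of $p$, and $v\cdot w=0$. The operator
\[
\Xi=v\cdot u+iw\cdot\DD=\tfrac12v\cdot u+iw\cdot\partial
\]
commutes with every $\DD_\mu$. On polynomials times Gaussians,
\be\label{Xi}
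(e^{-s\Xi}\psi)(u)=e^{-sv\cdot u/2}\,\psi(u-isw).
\ee
As in Lemma \ref{L1}, we obtain
\[
\LL=\beta(x')+K+\Xi+V,
\]
where $V$ has the form (\ref{type}) with $S_j,S_j',S_0$ of level $0$.

Let $V_N$ be the sum of the terms of weight less than $N$ in the Taylor expansion of $V$. Then $V-V_N$ has type $N+2$. The operator $\tilde V(s)=e^{s\Xi}V_Ne^{-s\Xi}$ again has the form (\ref{type}), with $u$ and $\partial$ replaced by $u+isw$ and $\partial-sv/2$ inside $S_j,S_j',S_0$. In the variables $y$ at time $s$, both shifts are $O(\sqrt{\log p})$. So the shifted operators $S_j,S_j',S_0$ have norm $\lesssim1$ for $\|\cdot\|_s$.

Define $\phi_0=G_s$ and $\phi_{k+1}=-I\tilde V\phi_k$, and let
\[
\mathsf x_k=\sup_{s\le t_p}\|\phi_k\|_s,\qquad \mathsf y_k=\sup_{s\le t_p}\sum_j\|a_j\phi_k\|_s .
\]
Since $t_p\lesssim\varepsilon$ and $\lambda(t)^{-1/2}\le\varepsilon$, Lemma \ref{L3} gives, for $k\ge1$,
\[
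\mathsf x_{k+1}\lesssim\varepsilon(\mathsf x_k+\mathsf y_k),\qquad
\mathsf y_{k+1}\lesssim\mathsf x_k+\varepsilon\,\mathsf y_k .
\]
For $k=0$ the terms $S_j'a_jG_s$ need a separate estimate. By (\ref{aG0}) and (\ref{lam}), $\int_0^t\|a_jG_s\|_sds=\lambda_j(t)^{-1/2}$. So they contribute $\lesssim\lambda(t)^{-1/2}$ to $\|\phi_1\|_t$ and, by (\ref{aG}), $\lesssim1$ to $\|a_l\phi_1\|_t$. Thus $\mathsf x_1\lesssim\varepsilon$ and $\mathsf y_1\lesssim1$. By induction, $\mathsf x_k\lesssim\varepsilon^{k/2}$ and $\mathsf y_k\lesssim\varepsilon^{(k-1)/2}$. In particular,
\be\label{pi}
\sum_{k\le N}\phi_k(s)=(1+\pi_s)G_s,\qquad\|\pi_sG_s\|_s\lesssim\varepsilon,
\ee
where $\pi_s$ is a polynomial.

\subsection{Proof of Theorem \ref{T2}}

Define
\[
\Pi(s|x,x')=e^{-s\beta(x')}\,\mathcal P\,\chi\,e^{-s\Xi}\big[(1+\pi_s)G_s\big],\qquad
\mathcal E=(\partial_s+\LL)\Pi .
\]
The operators $K$, $\Xi$ and $V_N$ do not depend on the choice of frame, so these kernels are continuous in $x'$. As $s\to0$, $\Pi$ tends to the delta function.

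The error $\mathcal E$ has two sources. The first is $\tilde V\phi_N$, whose norm is $\lesssim\lambda(s)^{1/2}\varepsilon^{(N-1)/2}$. The second is an operator of type $N+2$, coming from $V-V_N$ and the cutoff. It gains a factor $\varepsilon^N$, because in the variables $y$ each coordinate $u^\mu$ contributes $\lambda(s)^{-1/2}$, while $a_j$ and $a_j^*$ contribute $\lambda(s)^{1/2}$.

Let $C_1p$ be a Lipschitz constant of $\beta$, and put $\gamma=C_1pt_p$. By (\ref{Xi}),
\[
e^{\gamma|u|}\,|e^{-s\Xi}G_s|\le C\lambda(s)^m\exp\big(Cpt_p^2-c\lambda(s)|u|^2\big).
\]
Since $pt_p^2=\tau\log p$, there is $C_0$ \emph{independent of $N$} such that
\be\label{PiE}
|\Pi|\le Cp^{C_0}H_s,\qquad|\mathcal E|\le Cp^{C_0-N/4}s^{-1/2}H_s,
\ee
where, with $d=d(x,x')$,
\[
H_s(x,x')=e^{-s\beta(x')-\gamma d}\cdot\lambda(s)^me^{-c\lambda(s)d^2}.
\]

Duhamel's formula reads $U=\Pi-U*\mathcal E$, where $*$ is convolution in space and time. Its iteration gives Levi's series $U=\sum_k(-1)^k\,\Pi*\mathcal E^{*k}$. The $k$-th term is an integral over chains $x'=x_0,\dots,x_{k+1}=x$ and times $s_0+\dots+s_k=t$. For every chain,
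\[
\sum_is_i\beta(x_i)+\gamma\sum_id(x_i,x_{i+1})\ge t\beta(x').
\]
The remaining Gaussian factors have bounded integrals in either variable. At least one $s_i$ is $\ge t/(k+1)$, and we bound the corresponding factor by $(k+1)^m\lambda(t)^m$. So the $k$-th term is at most
\[
C(k+1)^{m+1}p^{C_0}\big(Cp^{C_0-N/4}\big)^k\lambda(t)^me^{-t\beta(x')}.
\]
Integrating all factors instead gives the same bound in $L^1$, without $\lambda(t)^m$. For $N>4C_0$ and large $p$ the series converges, and $U*\mathcal E^{*k}\to0$ as an operator on $L^1$. Therefore
\be\label{levi}
\lambda(t)^{-m}\|(U-\Pi)(t|\cdot,x')\|_{L^\infty}+\|(U-\Pi)(t|\cdot,x')\|_{L^1}
\le Cp^{2C_0-N/4}e^{-t\beta(x')}.
\ee
As $U_*\ge e^{-t\beta}\rho(t)$ and $N$ is arbitrary, this determines $U^{\rm diag}/U_*$ up to any power of $p^{-1}$.

By (\ref{Xi}) and (\ref{pi}),
\[
\Pi(t|x',x')=(4\pi t)^{-n/2}J(t)\exp\big(\tfrac14t^2w\cdot\MM(t)w\big)\big[1+\pi_t(-itw)\big],
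\qquad|\pi_t(-itw)|\lesssim\varepsilon .
\]
Finally, $0\le\MM(t)-|F|\le1/t$ and $w\cdot|F|w=v\cdot|F|^{-1}v$. So the exponent differs from that in (\ref{Ustar}) by $O(t)$, and $t\lesssim\varepsilon$.\qed

\subsection{Proof of Theorem \ref{T3}}

Let $\mathcal O_j$ be the set of $Q$ for which $U(t|x',x')>p^jU_*(t)$ holds for some $p\ge j$ and some $t$ with $pt^2\le h(p)\log p$. This set is open. By Baire's theorem it suffices to show that every $Q$ can be approximated in every $C^k$ norm by elements of $\mathcal O_j$.

Fix $Q$, $j$ and $k$. The number $D=w\cdot|F|w$ is a fixed positive multiple of $p$. Define $t$ by
\[
Dt^2=32(j+k+4)\log p .
\]
Then $pt^2=\tau\log p$ with $\tau$ fixed, so (\ref{levi}) applies, and $\tau\le h(p)$ for large $p$. Put
\[
\xi=\tfrac14t|F|w,\qquad\zeta(u)=\chi(u)\,(\det g_{\mu\nu}(u))^{-1/2}\cos(\xi\cdot u),
\]
and let $f(\eta)$ be the value of $U(t|x',x')$ for the potential $Q+\eta\zeta$. By the Feynman--Kac--It\^o formula, $f$ is entire and $|f(\eta)|\le Ct^{-n/2}$ for $|\eta|\le1$. With $r=t-s$,
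\[
-f'(0)=\int_0^tds\int_M\zeta(x)\,U(s|x,x')\,\overline{U(r|x,x')}\,d{\rm vol}(x).
\]

Replace $U$ by $\Pi$, using (\ref{levi}) and (\ref{PiE}) in $L^\infty$ for the longer time and in $L^1$ for the shorter one. Then remove the cutoffs. For large $N$ the total error is $O(p^{-1}U_*)$. If we omit the polynomials $1+\pi$, the inner integral becomes $e^{-t\beta}$ times the mean of the two Gaussian integrals
\[
\int_{\mathbb R^n}e^{\pm i\xi\cdot u-tv\cdot u/2}\,G_s(u-isw)\,G_r(u+irw)\,du=\rho(t)\,e^{\Theta_\pm(s)} .
\]
The prefactor comes from (\ref{add}). With $\mathsf N=\MM(s)+\MM(r)$ and $\vartheta_\pm=\pm\xi+\frac12(s\MM(s)-r\MM(r))w$, the exponent is
\[
\Theta_\pm=\tfrac14t^2\,v\cdot\mathsf N^{-1}v-\vartheta_\pm\cdot\mathsf N^{-1}\vartheta_\pm
+\tfrac14w\cdot\big(s^2\MM(s)+r^2\MM(r)\big)w .
\]
There is no imaginary cross term, because $v=Fw$ is orthogonal to every function of $|F|$ applied to $w$. So both integrals are positive.

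The Gaussians are centered at $2\mathsf N^{-1}(i\vartheta_\pm-tv/2)$. In the variables $y$ at either time $s$ or $r$, this center is $O(t\sqrt p)$ and the variance is $O(1)$. By (\ref{pi}), restoring the polynomials multiplies each integral by $1+o(1)$, uniformly in $s$. Hence there is no cancellation in the integral over $s$.

For $t/8\le s\le t/4$ we may replace $\MM(s)$ and $\MM(r)$ by $|F|$, with an exponentially small error. This gives
\[
\Theta_+(s)=D\Big[\frac{t^2}4-\frac{t^2}{32}+\frac{t(r-s)}8\Big]+o(1)\ge\frac{Dt^2}4+\frac{Dt^2}{32}+o(1).
\]
Since $U_*=e^{-t\beta}\rho(t)e^{Dt^2/4}$ and $t\ge1/p$, we conclude that
\[
|f'(0)|\ge c\,p^{\,j+k+3}\,U_* .
\]

Let $\eta_0=p^{-k-1}$, and let $f_p$ be the Taylor polynomial of $f$ of degree $p$. On $[-\eta_0,\eta_0]$, Cauchy's estimates give $|f-f_p|\le Ct^{-n/2}\eta_0^p$. This is $o(U_*)$, because $U_*\ge ct^{-n/2}e^{-Cpt}$. Bernstein's inequality for polynomials states that
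\[
|f_p'(0)|\le p\,\eta_0^{-1}\max_{[-\eta_0,\eta_0]}|f_p| .
\]
The function $f$ is positive on the real axis. So for large $p$ there is a real $\eta$ with $|\eta|\le\eta_0$ and $f(\eta)\ge cp^{j+1}U_*>p^jU_*$, that is, $Q+\eta\zeta\in\mathcal O_j$. Since $|\xi|\le p$, we have $\|\eta\zeta\|_{C^k}\le C/p\to0$.\qed

\section{Conclusions}

The non-perturbative expansion of Avramidi and Fucci is a true asymptotic expansion, and its accuracy does not depend on the strength of the field. The small parameter is $t/\ell^2$, where $\ell$ is determined by the geometry and by the derivatives of the field. For parallel fields this covers all values of $tF$. For powers of a general line bundle it covers $t\ll p^{-2/3}$. For non-degenerate curvature, summing up the gradient of the lowest Landau level extends the range to $pt^2=O(\log p)$. Neither range can be enlarged for general smooth data.

Some questions remain. Off the diagonal, our remainder is measured against the diagonal value of the Schwinger kernel, so it gives relative asymptotics only for $u\cdot\MM(t)u=O(\log(\ell^2/t))$. The obstruction in Theorem \ref{T3} comes from high frequency perturbations of the potential, and the proof says nothing about real analytic data. The results of Deleporte and Zelditch \cite{DZ} on analytic Toeplitz operators suggest that, for such data, the exponent in (\ref{Ustar}) is the first term of a convergent series in $t$ that describes the kernel for all $p$. We have not proved this.

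\end{document}
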